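\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ET}{E_{\gamma T}}
\newcommand{\epph}{\epsilon_\gamma}
\newcommand{\W}{{\cal W}}
\newcommand{\E}{{\cal E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wmax}{\omega_{\max}}

\begin{document}
\title{Area-preserving photon isolation\\ with quadratic power corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I give a fragmentation-free definition of the isolated-photon cross section
which is less sensitive to long distances than the smooth cone and its
variants. The hadronic energy is spread at constant density over the
rapidity--azimuth plane, and the event is weighted according to whether the
photon gets covered, for a few values of the density. For any number of
hadrons, the covered area is exactly proportional to their transverse energy.
I compute the power corrections due to isolation at next-to-leading order in
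$W\gamma$ and $Z\gamma$ production, using a quark or gluon mass $\Lambda$ as
the long-distance scale. The usual smooth cone has a correction of order
$\Lambda^{2/3}$, and every admissible cut on energy and angle has one which is
larger than linear. With the new definition the correction is
$O(\Lambda^{4/3})$ for three densities, and $O(\Lambda^2\log^2\Lambda)$
for six.
\end{abstract}

\section{Introduction}

A hard photon either takes part in the short-distance scattering or is emitted
much later, while a quark or gluon turns into hadrons. Only the first mechanism
can be computed from first principles. The second is described by fragmentation
functions, which are poorly known. Isolation criteria limit the hadronic energy
around the photon, and one measure of their quality is how little long-distance
physics they leave in the cross section.

A cut on the energy in a fixed cone leaves a fragmentation contribution at
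leading power~\cite{CFGP}; this can now be included at
next-to-next-to-leading order~\cite{NNLOfrag}. Frixione~\cite{Frixione} removed
the contribution by letting the allowed energy vanish with the distance $\delta$
from the photon, like $\delta^{2n}$. Hybrid isolation~\cite{hybrid} puts such a
smooth cone inside a fixed one, and is used in the recent third-order
calculation of photon pair production~\cite{N3LO}. Soft-drop
isolation~\cite{HT} is based on clustering, and reduces to the smooth cone for
one soft parton at small angle. The smooth cone has been described as
perturbative up to corrections suppressed by $\Lambda_{\rm QCD}/E_\gamma$
\cite{BFX}. On the other hand, it is known to produce $n$-dependent powers of
the cutoff in slicing calculations~\cite{slicing}, which is the closest
precedent I know for the effects studied here.

In this paper I ask how small the long-distance remainder can be made. I show
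that the criteria of refs.~\cite{Frixione,hybrid,HT} leave a fractional power of
the low scale, and that no choice of profile brings this power up to one. I then
construct a prescription for which, in the same next-to-leading order
calculation, the power is two. It uses two known tools: partial balayage, a
construction from potential theory~\cite{balayage,LP}, and Richardson
extrapolation. Section~2 explains the idea by means of estimates. Section~3
contains the definition and the properties which hold for any number of
particles. The power corrections are derived in section~4, and I conclude in
section~5.

\section{The problem in its simplest form}

I denote by $\zeta=(y,\varphi)$ the rapidity and azimuth of a hadron, and by
$\omega$ its transverse momentum. For small angles, the smooth cone requires
\begin{equation}
\sum_i\omega_i\,\theta(\delta-|\zeta_i-\zeta_\gamma|)\le
\epph\ET\,(\delta/\delta_0)^{2n}\qquad\mbox{for all }\delta\le\delta_0 .
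\label{smooth}
\end{equation}
Take the customary value $n=1$. A single soft hadron then excludes the photon
from a disc of area
\begin{equation}
a=b\,\omega,\qquad b=\frac{\pi\delta_0^2}{\epph\ET}.
\label{bdef}
\end{equation}
When the photon is on the edge of this disc, the momentum of the hadron
transverse to it is $\omega\sqrt{a/\pi}$. This falls to a hadronic scale
$\Lambda$ at
\begin{equation}
\omega_*=(\pi\Lambda^2/b)^{1/3},
\label{wstar}
\end{equation}
which is parametrically larger than $\Lambda$. For $\omega\lesssim\omega_*$ the
cut acts on long-distance dynamics, in two ways.

Firstly, a quark which has given most of its energy to the photon has a flat
spectrum, $d\omega/\ET$. One therefore expects a correction of order
$\omega_*/\ET\propto\Lambda^{2/3}b^{-1/3}$.

Secondly, a gluon with $\omega\sim\omega_*$ turns into a spray of hadrons as
wide as its own disc, and the spray does not exclude the same area as the gluon.
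For example, split a particle with $a=\pi r^2$ into two equal halves at a
distance $d\le(1-1/\sqrt2)\,r$. Equation~(\ref{smooth}) now fails only in the
intersection of two discs of radius $r$, whose area is
\begin{equation}
a-2rd+O(d^3/r).
\label{lens}
\end{equation}
For $d=r/4$ this is $0.84\,a$. Since the gluon spectrum is $d\omega/\omega$, one
expects a correction of order $\alpha_s b\,\omega_*\propto\Lambda^{2/3}$. The
term linear in $d$ also makes hard gluons linearly sensitive to $\Lambda$.

The second effect can be avoided by treating the areas as an incompressible
fluid: where discs overlap, the excess flows outwards. The excluded area is then
$b\sum_i\omega_i$, however the energy is shared among hadrons. The corrections
which remain are proportional to known powers of $b$, and cancel in a suitable
combination of several values of $b$.

\section{Weighted isolated-photon plus jets cross section}

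Consider an event in hadronic collisions, with a hard photon and any finite set
of hadrons. Fix $\delta_0$ and $\epph$, and proceed as follows.

\begin{enumerate}
\item Give hadron $i$ the area $a_i=b\,\omega_i$, and form the density
$\mu(\zeta)=\sum_ia_i\,\delta^2(\zeta-\zeta_i)$ on the $(y,\varphi)$ cylinder.

\item Find the smallest function $u$ such that
\begin{equation}
u\ge0,\qquad \nabla^2u\le1-\mu .
\label{obstacle}
\end{equation}
The {\it covered region} is $\Omega(b)=\{\zeta:u(\zeta)>0\}$.

\item Repeat steps 1 and 2 with $b$ replaced by $b_j=b/8^j$, and give the event
the weight
\begin{equation}
\W=\sum_{j\ge0}c_j\,\one\big[\zeta_\gamma\notin\Omega(b_j)\big].
\label{weight}
\end{equation}

\item Cluster all the hadrons with an infrared-safe jet algorithm. Impose the
remaining cuts on the photon and on the jets farther than $\delta_0$ from it.
\end{enumerate}

The last step is taken from ref.~\cite{Frixione}. The coefficients in step 3 are
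fixed by a set ${\cal K}$ of non-zero integers:
\begin{equation}
\sum_jc_jX^j=\prod_{k\in{\cal K}}\frac{X-2^{-k}}{1-2^{-k}} .
\label{poly}
\end{equation}
Setting $X=1$ and $X=2^{-k}$ one gets
\begin{equation}
\sum_jc_j=1,\qquad\sum_jc_j\,b_j^{k/3}=0\quad(k\in{\cal K}).
\label{moments}
\end{equation}
I will use two choices:
\begin{align}
\W_3:&\quad{\cal K}=\{-1,3\},&c&=\tfrac17(-2,\,17,\,-8),\\
\W_6:&\quad{\cal K}=\{-2,-1,1,3,4\},&
c&=\tfrac1{315}(-8,\,214,\,-1565,\,3130,\,-1712,\,256).
\end{align}

Step 2 is the partial balayage of $\mu$. I need one standard
result~\cite{balayage}: the smallest solution of eq.~(\ref{obstacle}) exists,
diverges logarithmically at the $\zeta_i$, is continuously differentiable
elsewhere, and obeys
\begin{equation}
\nabla^2u=\one_\Omega-\mu .
\label{pde}
\end{equation}
On a grid of cells there is an elementary algorithm: any cell whose content
exceeds its area passes the excess in equal parts to its four neighbours, and
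this is iterated. In the plane, the set of full cells is known to converge to
$\Omega$ as the grid is refined~\cite{LP}.

For one particle of area $A=\pi r_A^2$, with $r_A<\pi$, the region $\Omega$ is
the disc of radius $r_A$, inside which $u$ equals
\begin{equation}
g_A(r)=\frac{A}{2\pi}\log\frac{r_A}{r}-\frac{r_A^2-r^2}{4}.
\end{equation}
Thus for one soft parton each term of eq.~(\ref{weight}) is a smooth cone with
$n=1$. For several particles of total area $A$, the function
$\sum_i(a_i/A)\,g_A(|\zeta-\zeta_i|)$ satisfies eq.~(\ref{obstacle}), so every
point of $\Omega$ is within $r_A$ of a particle. If $r_A\ge\pi$, the same
argument with wider discs shows that $\Omega$ is bounded. Increasing $\mu$ makes
eq.~(\ref{obstacle}) more restrictive, and can only enlarge $\Omega$. The
regions $\Omega(b_j)$ are therefore nested. As the photon approaches a hadron,
$\W_3$ takes the values $1$, $9/7$, $-8/7$ and $0$.

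I now derive the properties of this definition which hold at any multiplicity.
Here and below, $C$ stands for a constant whose value is not needed.

\paragraph{Absence of fragmentation.}
Let $\zeta_\gamma\notin\Omega$, so that $u(\zeta_\gamma)=0$, and unroll the
cylinder. Let $\bar u(r)$ be the average of $u$ on the circle of radius $r$
around the photon, and $M(r)$ the sum of the $a_i$ inside it.
Equation~(\ref{pde}) gives $2\pi r\,\bar u'(r)\le\pi r^2-M(r)$. Integrating up
to $r=\sqrt e\,\delta$, and using $M(r)\ge M(\delta)$ for $r\ge\delta$,
\begin{equation}
0\le\bar u(\sqrt e\,\delta)\le\frac{e\delta^2}{4}-\frac{M(\delta)}{4\pi},
\qquad\mbox{that is,}\qquad M(\delta)\le e\pi\delta^2 .
\label{ebound}
\end{equation}
Hence every event with $\W\ne0$ fulfils eq.~(\ref{smooth}) with $n=1$ and a
rescaled $\epph$. No energy can be collinear to the photon, and the
fragmentation functions drop out as they do for the smooth cone.

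\paragraph{The area law and soft emission.}
Integrating eq.~(\ref{pde}) against a smooth function $f$ gives
\begin{equation}
\int_\Omega f=b\sum_i\omega_if(\zeta_i)+\E[f],\qquad
\E[f]=\int u\,\nabla^2f .
\label{quad}
\end{equation}
For $f=1$ this is the area law, $|\Omega|=b\sum_i\omega_i$. Since adding a
particle can only enlarge $\Omega$, it changes $\Omega$ by a set of area exactly
$b\omega$. This vanishes when the particle is soft or collinear to a beam.

The last term of eq.~(\ref{quad}) is of second order in the energies. Consider a
connected component of $\Omega$ whose particles have total area $A\le4\pi$. I
follow the usual level-set argument~\cite{Talenti}. Let $S(\tau)$ and $P(\tau)$
be the area and perimeter of the part of the component where $u>\tau$. For
almost all $\tau$, the integral of $|\nabla u|$ along its boundary is $A-S$, by
eq.~(\ref{pde}), and that of $1/|\nabla u|$ is $-S'$. The isoperimetric
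inequality, which holds on the cylinder for $S\le4\pi$, and the Schwarz
inequality give $4\pi S\le P^2\le-(A-S)S'$. Therefore, on this component,
\begin{equation}
\int u=\int_0^\infty S\,d\tau\le\frac1{4\pi}\int_0^A(A-S)\,dS=\frac{A^2}{8\pi}.
\label{ubound}
\end{equation}
Both $\W_3$ and $\W_6$ have $\sum_jc_jb_j=0$, so the first term of
eq.~(\ref{quad}) cancels in the weight. If $A_{jl}\le4\pi$ are the areas of the
components of $\Omega(b_j)$, then
\begin{equation}
\Big|\int d^2\zeta_\gamma\,(1-\W)\,f\Big|\le
\frac{\sup|\nabla^2f|}{8\pi}\sum_{j,l}|c_j|\,A_{jl}^2 ,
\label{loss}
\end{equation}
with the supremum taken over $\Omega(b)$. Think of $f$ as the distribution of
the photon direction, at fixed $\ET$ and fixed hadron momenta. If $f$ is flat
over the covered region, the weighted number of photons is {\it exactly} the
number before isolation. This is so whether or not the particles have
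hadronized, have been merged into calorimeter cells, or include pile-up.

\paragraph{Collinear splitting.}
An exactly collinear splitting leaves $\mu$ unchanged. More generally, in an
arbitrary event, replace a particle of area $a\le4\pi$ by fragments of areas
$z_ia$ displaced by $d_i$, with $\sum z_i=1$ and $\sum z_id_i=0$. Put
$r=\frac14\sqrt{a/\pi}$ and suppose $|d_i|\le r/2$. Then the old and new regions
obey
\begin{equation}
|\Omega\setminus\Omega'|=|\Omega'\setminus\Omega|\le C\sum_iz_i|d_i|^2 ,
\label{coll}
\end{equation}
with $C$ a pure number. This is quadratic in the opening angle, whereas
eq.~(\ref{lens}) is linear.

The equality follows from the area law. To prove the inequality, let $B$ be the
closed disc of radius $r$ around the parent. Around any point of $B$ one has
$M(2r)\ge16\pi r^2>4e\pi r^2$, both before and after the splitting. By
eq.~(\ref{ebound}), $B\subset\Omega\cap\Omega'$. Let $U$ solve
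$\nabla^2U=\mu'-\mu$ inside $B$, and vanish on and outside its boundary. The
function $h=u-u'-U$ is Lipschitz, has compact support, and satisfies
\begin{equation}
\nabla^2h=\one_\Omega-\one_{\Omega'}-\nu ,
\end{equation}
where $\nu$ is the measure on $\partial B$ obtained by folding $\mu-\mu'$ with
the Poisson kernel. When the kernel is expanded in $d_i$, the terms of order
zero and one cancel, and therefore $\int|\nu|\le Ca\sum z_i|d_i|^2/r^2$. For any
non-decreasing Lipschitz $\chi$ one has
$\int\chi(h)\nabla^2h=-\int\chi'(h)|\nabla h|^2\le0$. Letting $\chi$ tend to the
step function gives $\int_{h>0}\nabla^2h\le0$. But $h=u>0$ on
$\Omega\setminus\Omega'$, and $h=-u'<0$ on $\Omega'\setminus\Omega$. Thus
$|\Omega\setminus\Omega'|\le\int|\nu|$, which is eq.~(\ref{coll}) because
$a/r^2=16\pi$.

\medskip
Insensitivity to soft emission and to collinear splitting, together with
eq.~(\ref{ebound}), are the properties from which ref.~\cite{Frixione} argues
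that the smooth cone is infrared safe to all orders. The new definition has all
three, and stands in this respect on the same footing.

\section{Power corrections}

I consider the production of a photon and an on-shell $W$ or $Z$ boson at
next-to-leading order, with the exact matrix elements. The observable is a
smooth non-negative function of the photon and boson momenta, with compact
support on which $\ET>0$. The parton densities are smooth and positive. I work
at fixed $\ET$; the estimates are uniform in $\ET$, and can be integrated over
it. The transverse momentum of the radiation is bounded by some $\wmax$. I
assume $b\,\wmax\le4\pi$, so that no covered region winds around the cylinder.

The isolated cross section is the inclusive one minus
\begin{equation}
V=\int d\sigma\,(1-\W).
\end{equation}
Only real emission contributes to $V$, and $V$ contains all the dependence on
the prescription. I probe its long-distance sensitivity in the two standard
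ways. In the $qg$ channel I give the outgoing quark a mass $m$, which makes
fragmentation calculable. In the $q\bar q$ channel I give the gluon a mass
$\lambda$ and let it decay into two massless, electrically neutral partons, to
which the isolation is applied. Terms non-analytic in $\lambda^2$ then determine
the renormalon ambiguities in the large-$n_f$ limit~\cite{renormalons}. This
method requires a Born process without gluons, which is the reason for my choice
of process. I write
\begin{equation}
V_q=L\log\frac1m+\mbox{const}+\Delta_q(m),\qquad
V_g=\mbox{const}+\Delta_g(\lambda),
\end{equation}
where $\Delta_q$ and $\Delta_g$ vanish with their arguments. The coefficient $L$
is the same for all fragmentation-free prescriptions, and the logarithm cancels
the fragmentation logarithm of the inclusive cross section. The quantities
$\Delta_{q,g}$ are the power corrections due to isolation. The results are the
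following.

\begin{itemize}
\item[(a)] For the smooth cone of eq.~(\ref{smooth}), as $m\to0$,
\begin{equation}
\Delta_q\simeq\frac{\alpha\,e_q^2\,\sigma_q\,\epph}{2\sin\frac{\pi n}{2n+1}}
\left(\frac{m}{\delta_0\,\epph\ET}\right)^{\frac{2n}{2n+1}},
\label{resa}
\end{equation}
where $\sigma_q>0$ is the Born cross section with the quark in place of the
photon.

\item[(b)] Let a prescription give a parton at squared distance $t$ from the
photon a bounded weight $w(\omega,t)\ge0$, equal to one for $t$ above some
$T_0\le4$. Suppose that it is soft safe, $w\to1$ for $\omega\to0$ at fixed
$t>0$, and fragmentation free, $\int d\omega\int_0^{T_0}dt\,w/t<\infty$. Then
$\Delta_q/m\to\infty$.

\item[(c)] For the weights of section 3, with $\Lambda=m$ or $\lambda$,
\begin{equation}
\Delta_{q,g}=O(\Lambda^{4/3})\ \mbox{ for }\W_3,\qquad
\Delta_{q,g}=O(\Lambda^2\log^2\Lambda)\ \mbox{ for }\W_6 .
\label{resc}
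\end{equation}
\end{itemize}

Statement (b) covers smooth cones of any profile, hybrid isolation and soft-drop
isolation. It also shows that the negative values of $\W$ are needed for (c).

\paragraph{A quark close to the photon.}
Let $p$, $k$ and $p_g$ be the momenta of the outgoing quark, the photon and the
incoming gluon. Define
\begin{equation}
\vartheta=\zeta-\zeta_\gamma,\quad t=|\vartheta|^2,\quad v=m^2/\omega^2,\quad
s=t+v,\quad\xi=v/s .
\end{equation}
Then $2p\cdot k=\omega\ET D$, where
\begin{equation}
D=2\sqrt{1+v}\,\cosh\vartheta_y-2\cos\vartheta_\varphi=s+O(s^2).
\label{Ddef}
\end{equation}
For $t\le4$, the only denominators which can become small are $p\cdot k$ and
$p\cdot p_g$. No diagram contains both, and $p\cdot p_g/\omega$ stays away from
zero. After the spin sum the numerators are even in $m$, and vanish at $p=m=0$.
The phase space is $\omega\,d\omega\,d^2\vartheta$. It follows that, after
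integrating over the other variables,
$d\sigma=d\omega\,d^2\vartheta\,N/D^2$, where for $v\le1$ the function
$N(\omega,\vartheta,v)$ is smooth down to $\omega=0$. For $v\ge1$ the squared
amplitude is $O(1/m)$, and $N/D^2$ is bounded.

At small $s$, quasi-collinear factorization~\cite{CDT} gives the squared
amplitude as the Born one times
\begin{equation}
\frac{4\pi\alpha e_q^2}{p\cdot k}
\left[\frac{1+(1-z)^2}{z}-\frac{m^2}{p\cdot k}\right],\qquad
z=\frac{\ET}{\ET+\omega}.
\label{qc}
\end{equation}
Hence $N=O(s)$, and $sN/D^2$ is a smooth function of $\omega$, $\sqrt s$,
$\vartheta/\sqrt s$ and $\xi$. The average over the direction of $\vartheta$ is
even in $\sqrt s$ and in $|\vartheta|/\sqrt s=\sqrt{1-\xi}$. Therefore
$d\sigma=K\,d\omega\,dt$, where for $v\le1$
\begin{equation}
K=\frac{F(\omega)-G(\omega)\,\xi}{s}+\Phi(\omega,s,\xi)
\label{K}
\end{equation}
with $F$, $G$ and $\Phi$ smooth. From eq.~(\ref{qc}),
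\begin{equation}
F,G\ge0,\qquad F(0)=\frac{\alpha e_q^2\sigma_q}{2\pi\ET},\qquad G(0)=0 .
\end{equation}

I begin with (a) and (b). One may replace $\Phi$ by $\Phi(\omega,t,0)$ in
eq.~(\ref{K}) with an error $O(\xi)$. The resulting formula also holds for
$v\ge1$, where $\xi\ge1/5$ and all terms are bounded. The error integrates to
$O(m)$, because $\int_0^\infty\xi\,d\omega=\pi m/(2\sqrt t)$. Now
$V_q=\int K-\int wK$, both integrals being over $t<T_0$. In the first,
\begin{equation}
\int_0^{T_0}dt\,\frac{F-G\xi}{s}=F\log\frac{T_0}{v}-G
+O\big(\log(1+v/T_0)\big).
\end{equation}
This gives $L=2\int F\,d\omega$, a constant, and a term $O(m)$. Subtracting from
the second integral its value at $m=0$, I obtain
\begin{equation}
\Delta_q=\int d\omega\int_0^{T_0}dt\;w
\left[\frac{Fv}{ts}+\frac{Gv}{s^2}\right]+O(m).
\label{Dq}
\end{equation}
Both terms in the bracket are non-negative. Keeping the first and setting
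$\omega=mx$, Fatou's lemma gives
\begin{equation}
\liminf_{m\to0}\frac{\Delta_q}{m}\ge
F(0)\int_0^{T_0}\frac{dt}{t}\int_0^\infty\frac{dx}{1+tx^2}-C=\infty ,
\end{equation}
which is (b). For the smooth cone, $w=\theta(t-T)$ with
$T=\delta_0^2(\omega/\epph\ET)^{1/n}$ at small $\omega$. The first term of
eq.~(\ref{Dq}) is $\int d\omega\,F\log(1+v/T)+O(m)$, and the second is at most
$\int d\omega\,G\log(1+v/T)$. Rescale $\omega$ so that $v/T=x^{-\beta}$, with
$\beta=2+1/n$. By dominated convergence $F$ and $G$ can be evaluated at zero,
and $\int_0^\infty dx\log(1+x^{-\beta})=\pi/\sin(\pi/\beta)$ yields
eq.~(\ref{resa}).

For (c) I need the expansion through order $m^2$ of the contribution of a single
density,
\begin{equation}
V_q(b)=\int_0^{\wmax}d\omega\int_0^Tdt\,K,\qquad T=\frac{b\omega}{\pi},\qquad
\kappa\equiv\frac vT=\frac{\pi m^2}{b\,\omega^3}.
\end{equation}
Taylor's theorem turns eq.~(\ref{K}) into
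\begin{equation}
K=\left\{\frac{F_0+\omega F_1-\omega G_1\xi}{s}+\Phi(0,0,\xi)\right\}
+\frac{\omega^2}{s}R_1(\omega,\xi)+\omega R_2(\omega,\xi)+sR_3(\omega,s,\xi),
\label{Kexp}
\end{equation}
with constants $F_0,F_1,G_1$ and smooth $R_i$. In the region $\omega<m$ both $K$
and the curly bracket are bounded, and contribute $O(m^2)$. The three remainders
are therefore needed only for $\omega>m$, where
\begin{align}
\omega^2\int_0^T\frac{dt}{s}R_1
&=\omega^2\int_{\kappa/(1+\kappa)}^1\frac{d\xi}{\xi}R_1
=-\omega^2R_1(\omega,0)\log\kappa+\ldots+O(\omega^2\kappa),\nonumber\\
\omega\int_0^Tdt\,R_2&=\ldots+O\big(\omega v\log(1+1/\kappa)\big),\\
\int_0^Tdt\,sR_3&=\ldots+O(vT).\nonumber
\end{align}
The dots are $m$-independent functions of order $\omega^2$. Each error is
$m^2/\omega$ times at most one logarithm, and integrates to $O(m^2\log^2m)$. The
$t$ integral of the curly bracket is
\begin{align}
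&-(F_0+\omega F_1)\log\kappa-\omega G_1+T\,\Phi(0,0,0)\nonumber\\
&+F_0\log(1+\kappa)
+\omega\Big[F_1\log(1+\kappa)+\frac{G_1\kappa}{1+\kappa}\Big]
+\frac{b\omega}{\pi}\,J(\kappa),
\label{curly}
\end{align}
where
\begin{equation}
J(\kappa)=\int_0^1dx\,\Big[\Phi\Big(0,0,\frac{\kappa}{x+\kappa}\Big)
-\Phi(0,0,0)\Big],\qquad|J|\le C\kappa\log(1+1/\kappa).
\end{equation}
The first line of eq.~(\ref{curly}) contributes only to $L\log(1/m)$ and to the
constant. In the second line the $\omega$ integral can be extended to infinity,
at a cost $O(m^2\log m)$. The rescaling $\omega=(m^2/b)^{1/3}x$ then gives
\begin{align}
V_q(b)={}&L\log\frac1m+V_0(b)+C_1m^{2/3}b^{-1/3}\nonumber\\
&+m^{4/3}\big(C_2b^{-2/3}+C_3b^{1/3}\big)+O(m^2\log^2m),
\label{Vq}
\end{align}
with $C_1,C_2,C_3$ independent of $b$ and $m$.

\paragraph{A gluon close to the photon.}
Let $p=p_1+p_2$ be the gluon momentum. Then
\begin{equation}
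V_g(b)=\int\prod_{i=1}^2\omega_i\,d\omega_i\,d^2\zeta_i\;
\delta(2p_1\cdot p_2-\lambda^2)\int_{\Omega(b)}d^2\zeta_\gamma\,H .
\end{equation}
Here $H$ is the squared amplitude for $q\bar q\to\gamma\,g^*+{\rm boson}$,
multiplied by the parton densities, the observable and a normalization, and
integrated over the boson rapidity. Put $\omega=\omega_1+\omega_2$ and
$z=\omega_1/\omega$. By current conservation, the decay tensor which contracts
the gluon indices can be written as
\begin{equation}
-\tfrac32\,(g^{\mu\nu}+l^\mu l^\nu),\qquad
l=2\,[(1-z)p_1-zp_2]/\lambda .
\label{tensor}
\end{equation}
Equation~(\ref{quad}) splits the result exactly into
\begin{equation}
V_g(b)=b\,X(\lambda)+Y(b,\lambda),
\end{equation}
where $X$ does not depend on $b$, and $Y$ is the phase-space integral of
$\E[H]$. Only $Y$ has to be expanded. Write
$\zeta_1-\zeta_2=\rho\,(\cos\psi,\sin\psi)$, with $0\le\psi<\pi$ and $\rho$ of
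either sign. The mass constraint reads
\begin{equation}
\omega^2D=\lambda_z^2\equiv\frac{\lambda^2}{z(1-z)},
\label{constraint}
\end{equation}
where $D=\rho^2+O(\rho^4)$ is now the function of eq.~(\ref{Ddef}) with $v=0$
and $\vartheta=\zeta_1-\zeta_2$. It is even in $\rho$. The total area is
$A=b\omega$.

Consider first $|\rho|>1$. The function $H$ and its derivatives in
$\zeta_\gamma$ obey the usual bound for initial-state radiation, $C/m_T^2$,
where $m_T\ge\omega$ is the transverse mass of the gluon.\footnote{For gluon
rapidity $y>0$, adding multiples of $p$ brings the three polarization vectors to
the form $\varepsilon^+=0$, $\varepsilon_T=O(1)$, $\varepsilon^-=O(e^{-y})$.
Emission from the quark moving in the $+$ direction then has numerator
$O(e^{-y})$ and denominator at least $k^+m_Te^{-y}$. Emission from the other has
numerator $O(1)$ and denominator at least $k^-m_Te^{y}$. The remaining
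propagators are regular.} By eq.~(\ref{ubound}), $\E[H]$ is bounded. It vanishes
unless one of the two partons is within a distance 2 of the photon acceptance.
The integral over $\omega_1$ and $\omega_2$ is at most
$C\lambda^2D^{-2}\log(\wmax^2D/\lambda^2)$, and $D$ grows exponentially with the
rapidity difference. This region thus contributes $O(\lambda^2\log\lambda)$.

For $|\rho|\le1$, I measure the photon position $\vartheta$ from the centroid
$z\zeta_1+(1-z)\zeta_2$, and integrate over the latter. The delta function
leaves the measure $\omega\,d\omega\,dz\,d\psi\,|\rho/\partial_\rho D|$, summed
over the two signs of $\rho$. The contribution to $Y$ takes the form
\begin{equation}
\int\frac{d\omega}{\omega}\,dz\,d\psi\sum_{\pm\rho}
\E\big[f(\vartheta;\omega,\rho)\big].
\label{Y}
\end{equation}
The function $f$ is smooth, also at $\omega=0$ and $\rho=0$, uniformly in $z$
and $\psi$. Indeed, each soft denominator is $\omega$ times a non-vanishing
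smooth function, and $l=2\sqrt{z(1-z)/D}\,(p_1/\omega_1-p_2/\omega_2)$, so that
$l^\mu l^\nu$ is smooth. By eq.~(\ref{constraint}), $\omega^2\rho^2$ is of order
$\lambda_z^2$, and $\omega\gtrsim\lambda_z$. {\it Any term of order
$\omega^2\rho^2$ in $\E$ therefore contributes $O(\lambda^2\log^2\lambda)$}, and
will be dropped.

Let $\E_0[f]=\int g_A\nabla^2f$ be the same functional for an unsplit particle
at the centroid. It is of order $\omega^2$, and the term linear in $\rho$
cancels in the sum over signs. One can then set $\rho=0$ in $\E_0[f]$, and
extend the integral down to $\omega=0$ at a cost
$C\int dz\min(\lambda_z^2,\wmax^2)=O(\lambda^2\log\lambda)$. This gives the
massless result, $Y(b,0)$.

There remains $\delta\E=\E-\E_0$. Reversing the sign of $\rho$ reflects the pair
through its centroid, so the sum over signs equals $\delta\E[\tilde f]$, with
$\tilde f=f(\vartheta;\omega,\rho)+f(-\vartheta;\omega,-\rho)$. Since $\tilde f$
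is even under $(\vartheta,\rho)\to(-\vartheta,-\rho)$, its Taylor expansion
reads
\begin{equation}
\tilde f=(\mbox{harmonic polynomial in }\vartheta)
+f_2(z,\psi)\,|\vartheta|^2+f_R ,
\end{equation}
where $f_2=\frac12\nabla^2f(0;0,0)$ and
\begin{equation}
|f_R|/|\vartheta|^2+|\nabla^2f_R|\le C\,(\omega+\rho^2+|\vartheta|^2).
\end{equation}
The harmonic part is annihilated by $\delta\E$. For $f_R$ I distinguish two
cases. If $\rho^2\ge A/64\pi$, then $\nabla^2f_R=O(\rho^2)$ on the covered
regions, and eq.~(\ref{ubound}) gives $\delta\E[f_R]=O(A^2\rho^2)$. If
$\rho^2<A/64\pi$, I use eq.~(\ref{quad}) to write
\begin{equation}
\delta\E[f_R]=\int(\one_\Omega-\one_{\rm disc})\,f_R-\sum_ia_if_R(\vartheta_i).
\end{equation}
The first integrand is $O(A^2)$, and by eq.~(\ref{coll}) it lives on an area
$O(\rho^2)$. In the sum, $f_R(\vartheta_i)=O(A\rho^2)$. So
$\delta\E[f_R]=O(\omega^2\rho^2)$ in both cases.

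Finally, scale and rotation invariance, and the same two estimates, give
\begin{equation}
\delta\E\big[|\vartheta|^2\big]=A^2I(z,x),\qquad x=\rho^2/A,\qquad
|I|\le C\min(1,x).
\end{equation}
I trade $\omega$ for $x$. From eq.~(\ref{constraint}),
$\omega\,d\omega=\frac13(\lambda_z^2/b)^{2/3}x^{-5/3}|dx|\,(1+O(\rho^2))$, and
this term of eq.~(\ref{Y}) becomes
\begin{equation}
\frac13\,\lambda^{4/3}b^{4/3}\int\frac{dz\,d\psi\,f_2(z,\psi)}{[z(1-z)]^{2/3}}
\int dx\,x^{-5/3}I(z,x).
\end{equation}
The limits on $x$ are of order $\lambda_z^2$ and $1/\lambda_z$. Moving them to
$0$ and $\infty$ changes the result by $O(\lambda_z^2)$ at fixed $z$, and the
end regions $z(1-z)\lesssim\lambda^2/\wmax^2$ add $O(\lambda^2)$. The
unrestricted integral converges and depends on neither $b$ nor $\lambda$.
Therefore
\begin{equation}
V_g(b)=b\,X(\lambda)+Y(b,0)+C_4\,\lambda^{4/3}b^{4/3}
+O(\lambda^2\log^2\lambda).
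\label{Vg}
\end{equation}

For the weights of section 3 one has $V=\sum_jc_jV(b_j)$. By
eq.~(\ref{moments}), $\W_3$ removes the terms $C_1$ and $X$ from
eqs.~(\ref{Vq}) and~(\ref{Vg}), and $\W_6$ removes $C_2$, $C_3$ and $C_4$ as
well. This proves (c). In the gluon channel the inclusive cross section is known
to have no term linear in $\lambda$, its corrections being quadratic up to
logarithms~\cite{Caola}. With $\W_6$, the same is thus true of the isolated
cross section.

\paragraph{Limits of the result.}
The properties of section 3 hold for any number of particles, whereas (a)--(c)
refer to the lowest order at which isolation acts. At higher orders I expect
logarithms of $b$ to multiply the fractional powers. Terms $b^{k/3}\log^ib$ with
$i\le N$ are removed by raising the polynomial of eq.~(\ref{poly}) to the power
$N+1$. However, I have not shown that these are the only terms. Linear
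corrections like those of jet observables may arise when soft radiation
accompanies a hard parton near the photon, and resummation may shift the
exponents.

The ratio 8 between densities can be replaced by any number larger than one.
Smaller ratios give larger coefficients $c_j$, and hence larger statistical
errors. With the present choice, $|\W_3|\le9/7$ and $|\W_6|<5.4$. The expansions
require $\omega_*\ll\ET$ and $b_j\omega_*\ll1$ at each density, so $\W_6$
reaches its asymptotic behaviour much later than $\W_3$. I have not studied
either numerically.

Lastly, eq.~(\ref{loss}) controls the effect of a finite cell size only for
photons which are distributed smoothly with respect to the hadrons. If distances
below some value are not resolved, $w(\omega,t)$ is independent of $t$ at small
$t$, and the two conditions in (b) contradict each other. In a real detector a
small fragmentation contribution therefore survives, as it does for the smooth
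cone.

\section{Conclusions}

I have defined an isolated-photon plus jets cross section in which the hadrons
exclude a region whose area is exactly proportional to their transverse energy.
Like the smooth cone, the definition does not distinguish quarks from gluons and
needs no fragmentation functions. In addition, it responds only quadratically to
the opening angle of a splitting, and it loses no photons from a flat angular
distribution, whatever the hadronic configuration.

At next-to-leading order in $W\gamma$ and $Z\gamma$ production, the smooth cone
leaves a long-distance correction of order $\Lambda^{2n/(2n+1)}$, and no
admissible cut on energy and angle reaches even the first power of $\Lambda$.
With the weights introduced here, the corrections due to isolation are
$O(\Lambda^{4/3})$ or $O(\Lambda^2\log^2\Lambda)$, in both the quark and the
gluon channel. Whether quadratic behaviour can be kept at higher orders remains
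open.

\end{document}
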